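# Difference-in-Differences and the Moments of Heterogeneous Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panel data methods that recover the distribution of individual treatment effects rely on independence restrictions on the errors. This paper determines what can be learned when the errors are only stationary given the effect. A difference-in-differences design with $T$ periods identifies the first $T-1$ moments of the effect, and the mean of no other continuous function of it. For a general treatment path, $T$ is replaced by the least period of the path. For a randomized design, it is replaced by the length of the shortest cyclic cover of the assigned paths. The count is exact: two compactly supported effect distributions can generate the same data if and only if they share these moments. Each identified moment is a polynomial contrast of outcomes. With an instrument, dividing the contrast by the first stage gives the corresponding moment for compliers.

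## 1 Introduction

Applied researchers often follow units before and after a treatment in order to learn how its effect varies. Jacobson, LaLonde, and Sullivan (1993) study how the earnings losses from displacement differ across workers. Arellano and Bonhomme (2012) estimate the distribution, across mothers, of the effect of smoking on birth weight. In such studies a unit's before–after change is its treatment effect plus a change in its error, and the two must be separated. The usual solution is deconvolution, which assumes that the errors are independent of the effect. This excludes, for instance, the possibility that workers with volatile earnings lose more from displacement.

In this paper, we ask what is identified without independence. We assume that the errors are stationary conditional on the effect. Their serial dependence is unrestricted, and their whole distribution may vary with the effect. It is known that this identifies the mean effect and, under a rank condition, its variance. To our knowledge, the question has been open beyond the second moment. We answer it for every finite design with a scalar effect.

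We begin by attaching an integer $d$ to the design. It is the smallest total period of a collection of periodic sequences that contains every treatment path. For a cohort that adopts a treatment during a panel of length $T$, we have $d=T$, whatever the adoption date. We show that the first $d-1$ moments of the effect are identified. The first is the usual difference-in-differences (DID) estimand, and the others are polynomial contrasts of higher degree.

We then prove the converse. Any two compactly supported distributions with the same first $d-1$ moments are observationally equivalent for some bounded stationary errors. Further, at every model with a positive continuous density, only polynomials of degree below $d$ have an identified mean. For bounded effects, the worst-case diameter of the identified set is of order $1/d$ in Wasserstein distance. The distribution is therefore recovered in the limit of a long panel, even with a single treated period and no mixing condition.

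Finally, we give root-$N$ estimators and extend the analysis to instrumented designs, dynamic effects, and weaker forms of stationarity.

Section 2 describes the design and states the identification result. Section 3 shows that the result cannot be improved. Section 4 treats estimation, Section 5 gives the extensions, and Section 6 compares stationarity with independence. Section 7 concludes. The Appendix contains the proofs.

### Related literature

Without further restrictions, the distribution of individual effects is only partially identified, even in an experiment (Heckman, Smith, and Clements 1997; Fan and Park 2010). In panels with random coefficients, Chamberlain (1992) and Graham and Powell (2012) study the mean. The closest work is Arellano and Bonhomme (2012). They identify the variance under linear restrictions on the error covariances. For higher moments and for the distribution, they also require the errors to be independent of the coefficients given the regressors. Evdokimov (2010) and Bonhomme and Sauder (2011) use related deconvolution arguments.

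A second literature restricts how distributions change over time. Athey and Imbens (2006) and Chernozhukov, Fernández-Val, Hahn, and Newey (2013) use such restrictions to learn about the marginal distributions of potential outcomes. Callaway (2021) bounds the distribution of effects under copula stability. We show that stationarity point identifies an exact number of moments of the effects themselves.

Moment counts arise in other models. Beran and Hall (1992) recover moments of random coefficients from variation in an independent regressor. Tian, Kong, and Valiant (2017) obtain a Wasserstein rate of $1/T$ from $T$ conditionally independent Bernoulli trials. Our main case has a single treatment path and arbitrarily dependent errors.

The proofs use tools from outside econometrics. Shortest cyclic covers, and their computation by a greedy rule, come from the superstring literature (Blum et al. 1994). For Boolean variables, Bogdanov et al. (2016) relate distributions with equal low-dimensional marginals to polynomial approximation. We construct real-valued distributions of this kind from the integral of Harish-Chandra (1957) and Itzykson and Zuber (1980). In the instrumented extension, we follow de Chaisemartin (2010), Hudson, Hull, and Liebersohn (2017), and Miyaji (2024) in restricting never exposed outcomes and dividing by a first stage DID. Those papers identify mean effects.

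## 2 Stationary DID designs

### 2.1 Set up

There are $T$ periods. A unit with treatment path $X=(X_1,\dots,X_T)$ has outcomes

$$
Y_t=\lambda_t+\tau X_t+U_t,\qquad t=1,\dots,T. \tag{1}
$$

Here $\lambda_t$ is a nonrandom period effect and $\tau$ is the unit's treatment effect. The error $U_t$ includes any unit fixed effect. The treatment may be binary or real valued. We write $Y$, $U$, and $\lambda$ for the corresponding vectors.

A *design* is a finite nonempty set $\mathcal X\subset\mathbb R^T$ of paths. For each $x\in\mathcal X$, we observe the distribution of $Y$ given $X=x$.

**Assumption 1 (Common distribution).** The distribution of $(\tau,U)$ given $X=x$ is the same for all $x\in\mathcal X$.

This holds when the paths in $\mathcal X$ are randomly assigned. In an observational study, we analyze each cohort separately by taking $\mathcal X=\{x\}$. The assumption is then empty, and units may select their path on the basis of their effect.

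### 2.2 Target parameter

Our target is the distribution $\mu$ of $\tau$ among units with $X\in\mathcal X$. We denote its moments by

$$
\theta_j=\mathbb E[\tau^j],\qquad j\ge1.
$$

For a single cohort, $\theta_1$ is the average effect on the treated. Higher moments measure the dispersion and shape of the effects. Unlike quantile treatment effects, they depend on the joint distribution of treated and untreated outcomes.

### 2.3 Identifying assumptions

**Assumption 2 (Stationarity given the effect).**

$$
(\tau,U_1,\dots,U_{T-1})\overset{\mathcal L}{=}(\tau,U_2,\dots,U_T).
$$

Assumption 2 holds whenever the error process is strictly stationary conditional on $\tau$. The mean, variance, persistence, and shape of the errors may all depend on $\tau$. The assumption does have content: it rules out selection on a transitory shock just before treatment.

**Assumption 3 (Parallel trends).** We observe an untreated comparison group whose mean outcome in period $t$ is $\lambda_t+c$, for some constant $c$.

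Assumption 3 identifies $\lambda$ up to a constant. A constant can be absorbed into $U$ without affecting Assumption 2, so we treat $\lambda$ as known. Nothing else is assumed about the comparison group. If it is known to share the distribution in Assumption 1, its path $(0,\dots,0)$ should be included in $\mathcal X$.

The following integer summarizes the design.

**Definition.** A *cyclic cover* of $\mathcal X$ is a finite list of periodic sequences such that every $x\in\mathcal X$ occurs as $T$ consecutive terms of one of them. Its *length* is the sum of their periods. We write $d=d(\mathcal X)$ for the smallest such length.

For a single path $x$, the integer $d$ is its least period: the smallest $q\ge1$ such that $x_{t+q}=x_t$ for all $1\le t\le T-q$. Lemma 1 in the Appendix computes $d$ for any design.

**Theorem 1.** *Let $1\le j<d$. There are homogeneous polynomials $h_{j,x}$ of degree $j$, depending only on the design, with the following property. If Assumptions 1–3 hold and $\tau$ and $U$ have finite $j$-th moments, then*

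$$
\theta_j=\sum_{x\in\mathcal X}\mathbb E\big[h_{j,x}(Y-\lambda)\mid X=x\big].
$$

*Proof.* Appendix A.2.

Table 1 gives the count for common designs. We write $0^a1^b$ for $a$ untreated periods followed by $b$ treated periods.

**Table 1. Number of identified moments** ($a,b,c\ge1$)

| Design | Paths | $d-1$ |
|---|---|---|
| Adoption cohort | $0^a1^b$ | $T-1$ |
| Temporary treatment | $0^a1^b0^c$ | $T-1-\min(a,c)$ |
| Alternating treatment | $0101\cdots$ | $1$ |
| Two-arm trial | $0^T,\ 1^T$ | $1$ |
| Two-arm trial with baseline periods | $0^T,\ 0^a1^b$ | $T$ |
| Randomized staggered rollout | $0^r1^{T-r}$, $0\le r\le T$ | $2T-1$ |

More switching need not help. An alternating path identifies only the mean, however long the panel is. An adoption path gains one moment with every period.

To see how the contrasts work, take one path and drop the subscript $x$. Write $y=Y-\lambda$, $\Delta_t=y_t-y_{t-1}$, and $\delta_t=U_t-U_{t-1}$. The following choices are valid:

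$$
\begin{aligned}
x=(0,1):\quad& h_1=\Delta_2,\\
x=(0,0,1):\quad& h_2=\Delta_3^2-\Delta_2^2,\\
x=(0,0,0,1):\quad& h_3=\Delta_4^3-\Delta_3^3-3(\Delta_4\Delta_3^2-\Delta_3\Delta_2^2),\\
x=(0,0,1,1):\quad& h_3=\Delta_3^3-\Delta_2^3-3(y_4\Delta_4^2-y_2\Delta_2^2).
\end{aligned}
$$

In the adoption period, $\Delta_t=\tau+\delta_t$. Stationarity gives $\mathbb E[\tau^k\delta_t]=0$, so subtracting an earlier squared change isolates $\theta_2$. At order three, the additional term $3\mathbb E[\tau\delta_t^2]$ appears. It reflects dependence between the effect and volatility. In each of the last two lines, the expression in parentheses has mean $\mathbb E[\tau\delta_t^2]$, so this term is removed by a further difference. Theorem 1 says that the procedure can be continued up to order $d-1$.

## 3 Limits of identification

We call two models *observationally equivalent* if they give the same distribution of $Y$ for every path in $\mathcal X$ and for the comparison group.

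**Theorem 2.** *Let $\mu$ and $\mu'$ be compactly supported distributions on $\mathbb R$. The following are equivalent.*

*(i) The first $d-1$ moments of $\mu$ and $\mu'$ agree.*

*(ii) There are observationally equivalent models that satisfy Assumptions 1–3, have bounded errors, and have effect distributions $\mu$ and $\mu'$.*

*Proof.* Appendix A.3.

For an example, take $x=(0,0,1)$. Let $\eta\in\{0,1\}^3$, and set $U_t=-\eta_t$ and $\tau=\eta_1+\eta_2+\eta_3$. Then $Y-\lambda=(-\eta_1,-\eta_2,\eta_1+\eta_2)$. Draw $\eta$ uniformly from the vectors with an even sum, or uniformly from those with an odd sum. In both cases Assumption 2 holds and $\eta_1,\eta_2$ are independent fair coins, so the data have the same distribution. Both models have $\theta_1=3/2$ and $\theta_2=3$, but $\theta_3$ equals $6$ in the first and $15/2$ in the second.

The errors in Theorem 2 are specially chosen. The next result shows that identification also fails at ordinary models, such as nonsingular Gaussian ones.

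**Theorem 3.** *Suppose Assumptions 1–3 hold and $(\tau,U)$ has a continuous, strictly positive density on $\mathbb R^{1+T}$. Let $g$ be continuous with $\mathbb E|g(\tau)|<\infty$, and suppose $g$ is not a polynomial of degree less than $d$. Then some observationally equivalent model satisfies Assumptions 1–3 and has a different value of $\mathbb E[g(\tau)]$. Its density is strictly positive and equals the original density outside a compact set.*

*Proof.* Appendix A.4.

Theorems 1 and 2 also determine how large the ambiguity can be. For $g$ continuous on $[-A,A]$, let $e_d(g)$ be its uniform distance from the polynomials of degree less than $d$. Let $W_1$ denote the Wasserstein distance.

**Corollary 1.** *Take suprema over observationally equivalent pairs of models that satisfy Assumptions 1–3, have effects in $[-A,A]$, and have errors with finite moments of order $d-1$. Then*

$$
\sup\left|\int g\,d\mu-\int g\,d\mu'\right|=2e_d(g),
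\qquad
\frac{2A}{d}\le\sup W_1(\mu,\mu')\le\frac{\pi A}{d}.
$$

*For binary treatments, the lower bound $2A/d$ holds even if we require $|U_t|\le A$.*

**Corollary 2.** *Suppose Assumptions 1–3 hold and $\tau$ takes at most $m$ values, where $2m<d$. Then $\mu$ is identified among all models in which $\tau$ and $U$ have finite moments of order $2m$.*

*Proofs.* Appendix A.5.

## 4 Estimation and inference

The polynomials in Theorem 1 can be computed before seeing any data. The proof shows that, for some homogeneous polynomial $k$ of degree $j$,

$$
a^j=\sum_{x\in\mathcal X}h_{j,x}(v+ax)+k(a,v_2,\dots,v_T)-k(a,v_1,\dots,v_{T-1}) \tag{2}
$$

for all $a\in\mathbb R$ and $v\in\mathbb R^T$. Equating coefficients gives a finite linear system, and any solution may be used.

Consider one cohort and an i.i.d. sample of $N$ units. Let $G_i=1$ for the cohort and $G_i=0$ for the comparison group, with $q=\mathbb P(G_i=1)\in(0,1)$. Let $m_0=\mathbb E[Y_i\mid G_i=0]$, with sample analog $\bar Y_0$. We estimate $\theta_j$ by

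$$
\hat\theta_j=\frac{\sum_iG_i\,h_j(Y_i-\bar Y_0)}{\sum_iG_i}.
$$

**Theorem 4.** *Let $J<d$. Suppose Assumptions 2 and 3 hold, $\tau$ and $U$ have finite moments of order $2J$, and the comparison outcomes have finite variance. Then, for $j\le J$,*

$$
\sqrt N(\hat\theta_j-\theta_j)=N^{-1/2}\sum_{i=1}^N\psi_{i,j}+o_p(1),
$$

*where $b_j=\mathbb E[\nabla h_j(Y_i-m_0)\mid G_i=1]$ and*

$$
\psi_{i,j}=\frac{G_i}{q}\{h_j(Y_i-m_0)-\theta_j\}-\frac{1-G_i}{1-q}\,b_j'(Y_i-m_0).
$$

*In particular, the $J$ estimators are jointly asymptotically normal.*

*Proof.* Appendix A.6.

No bandwidth, lag length, or model for the errors is required.

## 5 Extensions

### Instrumented designs

Suppose a cohort is first exposed to an instrument in period $e\in\{2,\dots,T\}$, and the comparison group is never exposed. Let $D_t^e$ and $D_t^\infty$ be a unit's binary treatment status with and without exposure. Let $Y_t(1)$ and $Y_t(0)$ be its potential outcomes. This notation excludes carryover and any direct effect of the instrument. In the cohort we observe $D_t=D_t^e$ and $Y_t=Y_t(D_t^e)$.

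**Assumption 4.** In the exposed cohort:

(i) $D_t^e=D_t^\infty$ for $t<e$.

(ii) For $t\ge e$, $D_t^e-D_t^\infty=C\in\{0,1\}$, and $Y_t(1)-Y_t(0)=\tau$ when $C=1$. Moreover, $\mathbb P(C=1)>0$.

(iii) $Y_t(D_t^\infty)=\lambda_t+U_t$, where $(C\tau,U)$ satisfies Assumption 2. The mean outcome of the comparison group is $\lambda_t+c$.

(iv) The mean of $D_e^\infty-D_{e-1}^\infty$ is the same as in the comparison group.

Units with $C=1$ are compliers. When $e=T$, part (ii) amounts to monotonicity and relevance. Stationarity is imposed on the never exposed outcome, so units may move in and out of treatment for other reasons.

**Theorem 5.** *Suppose Assumption 4 holds. Let $1\le j\le T-1$, let $h_j$ be the polynomial of Theorem 1 for the path $x_t=\mathbf 1\{t\ge e\}$, and suppose $C\tau$ and $U$ have finite $j$-th moments. Then*

$$
\mathbb E[\tau^j\mid C=1]=
\frac{\mathbb E[h_j(Y-\lambda)\mid G=1]}
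{\mathbb E[D_e-D_{e-1}\mid G=1]-\mathbb E[D_e-D_{e-1}\mid G=0]}.
$$

*The moment of order $T$ is not identified in general.*

*Proof.* Appendix A.6.

For $j=1$, this is a Wald-DID estimand. The denominator is the same for every $j$.

### Dynamic effects

Let $Y_t=\lambda_t+\tau_t\mathbf 1\{t\ge e\}+U_t$, with $e\ge2$. Suppose Assumption 2 holds with $(\tau_e,\dots,\tau_T)$ in place of $\tau$. Applying Theorem 1 to the first $e$ periods identifies $e-1$ moments of $\tau_e$, one for each pre-treatment period.

The later periods do not increase this number. Take $x_t=1$ if $e$ divides $t$, and $x_t=0$ otherwise. This path has least period $e$. The equivalent pairs in Theorem 2 belong to the dynamic model, with $\tau_t=\tau x_t$.

For a later period $t$, put $r=t-e+1$ and use the equally spaced periods $t,t-r,t-2r,\dots$. Theorem 1 then identifies at least $1+\lfloor(e-2)/r\rfloor$ moments of $\tau_t$. We do not claim that this last count is sharp.

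### Stationarity of short blocks

For a single cohort, fix $m<T$ and suppose only that the distribution of $(\tau,U_{t+1},\dots,U_{t+m})$ does not depend on $t$. The blocks of $m$ consecutive periods then satisfy Assumptions 1 and 2, with the corresponding blocks of $x$ as the design.

If there are at least $m$ periods on each side of the adoption date, these blocks form a staggered rollout. By Table 1, $2m-1$ moments are identified. Thus stationarity of adjacent pairs already gives the variance and skewness.

## 6 Comparing stationarity with independence

Suppose the errors are stationary and also independent of $\tau$. For the path $(0,0,1)$, the distribution of $\Delta_2$ is that of $\delta_3$. Deconvolution of $\Delta_3=\tau+\delta_3$ then recovers $\mu$, provided the characteristic function of $\delta_3$ does not vanish. Under stationarity alone, the same three periods identify only two moments.

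If the errors are stationary but not independent of $\tau$, deconvolution still implies the correct mean and variance. Its implied third moment is

$$
\mathbb E[\Delta_3^3]-\mathbb E[\Delta_2^3]-3\mathbb E[\Delta_3]\,\mathbb E[\Delta_2^2]
=\theta_3+3\operatorname{Cov}(\tau,\delta_3^2).
$$

A relation between effects and volatility is therefore mistaken for skewness of the effects. With a fourth period, Theorem 1 identifies $\theta_3$ directly. Comparing the two expressions gives a test of independence.

## 7 Conclusion

We have determined which moments of a heterogeneous treatment effect are identified under stationary errors. The number is one less than the length of the shortest cyclic cover of the design, and equals $T-1$ for an adoption cohort. Moment matching exactly characterizes the compactly supported effect distributions that can be confounded.

Two questions remain. At a given data distribution, the identified set can be smaller than the set of all distributions with the identified moments, and we have not described it. We have also not obtained the exact count for vector-valued effects.

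## Appendix A. Proofs

### A.1 Cyclic covers

A *word* is a finite sequence of real numbers. For a multiset $\mathcal D$ of words of a common positive length, let $L\mathcal D$ be obtained by deleting the last letter of each word. Let $F\mathcal D$ be obtained by deleting the first letter. Multiplicities are retained. Define

$$
\mathcal D_T=\mathcal X,\qquad
\mathcal D_{l-1}=L\mathcal D_l\vee F\mathcal D_l\quad(l=T,\dots,1),
$$

where $\vee$ takes the larger multiplicity of each word. The multiset $\mathcal D_0$ consists of copies of the empty word.

**Lemma 1.** *We have $d=|\mathcal D_0|$. Moreover, there are sequences $w^1,\dots,w^d$, indexed by $\mathbb Z$ and using only letters that occur in $\mathcal X$, and a permutation $\sigma$ of $\{1,\dots,d\}$, such that:*

*(a) $w^k_{t+1}=w^{\sigma(k)}_t$ for all $k$ and $t$;*

*(b) each $x\in\mathcal X$ equals $(w^k_1,\dots,w^k_T)$ for some $k$.*

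*Proof.* Take a cyclic cover of length $d$. Let $\mathcal W_l$ be the multiset of its blocks of length $l$, with one block for each starting position within one period of each sequence. Then $|\mathcal W_l|=d$, $L\mathcal W_l=F\mathcal W_l=\mathcal W_{l-1}$, and $\mathcal W_T\supseteq\mathcal X$. Downward induction gives $\mathcal W_l\supseteq\mathcal D_l$. Hence $d\ge|\mathcal D_0|$.

For the reverse inequality, call a multiset $\mathcal B$ *balanced* if $L\mathcal B=F\mathcal B$. We construct balanced multisets $\mathcal B_l\supseteq\mathcal D_l$ of size $|\mathcal D_0|$. Start with $\mathcal B_1=\mathcal D_1$, which is balanced and has this size.

Given $\mathcal B_{l-1}$ with $l\ge2$, form the multisets

$$
\mathcal A=\mathcal B_{l-1}-L\mathcal D_l,\qquad
\mathcal C=\mathcal B_{l-1}-F\mathcal D_l.
$$

Since $\mathcal B_{l-1}$ is balanced and $FL=LF$, we have $F\mathcal A=L\mathcal C$. We can therefore pair each word of $\mathcal A$ with a word of $\mathcal C$ so that the two overlap in $l-2$ letters. Merge each pair into a word of length $l$, and add these words to $\mathcal D_l$. The resulting multiset $\mathcal B_l$ satisfies $L\mathcal B_l=F\mathcal B_l=\mathcal B_{l-1}$, as required.

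List $\mathcal B_T$ as $v^1,\dots,v^{|\mathcal D_0|}$. Balance gives a permutation $\sigma$ with $v^k_{t+1}=v^{\sigma(k)}_t$ for $1\le t<T$. Define

$$
w^k_t=v_1^{\sigma^{t-1}(k)},\qquad t\in\mathbb Z.
$$

Property (a) holds by definition. Also $w^k_t=v^k_t$ for $1\le t\le T$, which gives (b). Choosing one sequence from each cycle of $\sigma$ gives a cyclic cover of length $|\mathcal D_0|$. ∎

*Verification of Table 1.* The first three rows are least periods of single paths. For $0^a1^b$, every shift $q<T$ matches some zero with a one, so $d=T$. For $0^a1^b0^c$, the longest proper prefix that is also a suffix is $0^{\min(a,c)}$, so $d=T-\min(a,c)$. An alternating path has period two.

The paths $0^T$ and $1^T$ are covered by two constant sequences, and cannot be covered with length one. The paths $0^T$ and $0^a1^b$ are covered by sequences of periods $1$ and $T$. Separate sequences cannot be shorter, and a single sequence containing both has period at least $T+1$.

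The staggered rollout is covered by repeating $0^T1^T$. In any cover, the blocks in $\mathcal W_T$ have the same multiset of first letters as of last letters. At least $T$ blocks begin with zero and at least $T$ end with one. Hence $d\ge2T$.

### A.2 Proof of Theorem 1

**Lemma 2.** *Let $p(s;u_1,\dots,u_T)$ be a polynomial such that*

$$
p(s;u_1,\dots,u_{T-1},0)=p(s;0,u_1,\dots,u_{T-1}) \tag{3}
$$

*and $p(x'u;u)=0$ for all $x\in\mathcal X$ and $u\in\mathbb R^T$. Then $s^d$ divides $p(s;0)$.*

*Proof.* For $0\le l\le T$, set $p_l(s;u_1,\dots,u_l)=p(s;u_1,\dots,u_l,0,\dots,0)$. By (3), for $l\ge1$,

$$
p_l(s;u_1,\dots,u_{l-1},0)=p_{l-1}(s;u_1,\dots,u_{l-1})=p_l(s;0,u_1,\dots,u_{l-1}). \tag{4}
$$

For a multiset $\mathcal D$ of words of length $l$, define

$$
q_{\mathcal D}(s;u_1,\dots,u_l)=\prod_{w\in\mathcal D}\Big(s-\sum_{t=1}^lw_tu_t\Big).
$$

Distinct words give irreducible factors that are not proportional. The vanishing condition therefore implies that $q_{\mathcal D_T}$ divides $p_T$.

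Suppose $q_{\mathcal D_l}$ divides $p_l$. Setting the last $u$-variable to zero and using (4) shows that $q_{L\mathcal D_l}$ divides $p_{l-1}$. Setting the first to zero shows that $q_{F\mathcal D_l}$ divides $p_{l-1}$. By unique factorization, so does their least common multiple, which is $q_{\mathcal D_{l-1}}$.

It follows that $q_{\mathcal D_0}$ divides $p_0$. By Lemma 1, $q_{\mathcal D_0}=s^d$. ∎

Fix $j<d$. On the finite-dimensional space of homogeneous polynomials $p(s;u)$ of degree $j$, define the linear maps

$$
\begin{aligned}
R_xp&=p(x'u;u),\qquad \Lambda p=p(1;0),\\
Sp&=p(s;0,u_1,\dots,u_{T-1})-p(s;u_1,\dots,u_{T-1},0).
\end{aligned}
$$

Suppose $Sp=0$ and $R_xp=0$ for every $x\in\mathcal X$. By Lemma 2, $s^d$ divides $p(s;0)=(\Lambda p)s^j$. Since $j<d$, we get $\Lambda p=0$.

Thus $\Lambda$ vanishes on the common kernel of $S$ and the $R_x$. There are consequently linear functionals $\ell_x$ and $\ell$, on the homogeneous polynomials of degree $j$ in the relevant variables, such that

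$$
\Lambda=\sum_{x\in\mathcal X}\ell_x\circ R_x+\ell\circ S.
$$

Apply this identity to $p(s;u)=(sa+u'v)^j$. We obtain (2), with

$$
h_{j,x}(y)=\ell_x\big((u'y)^j\big),\qquad
k(a,z)=\ell\Big(\big(sa+\textstyle\sum_{t<T}u_tz_t\big)^j\Big).
$$

Substitute $(a,v)=(\tau,U)$ in (2) and take expectations. The two terms involving $k$ cancel by Assumption 2. By (1) and Assumption 1, $U+\tau x$ has the distribution of $Y-\lambda$ given $X=x$. This proves the theorem. ∎

### A.3 Proof of Theorem 2

Theorem 1 shows that (ii) implies (i). The converse rests on the following lemma.

**Lemma 3.** *Let $\mu$ and $\mu'$ be distributions on $[-A,A]$ with the same first $d-1$ moments. There are exchangeable random vectors $\eta$ and $\eta'$ in $[-3A,3A]^d$ such that*

$$
\sum_k\eta_k\sim\mu,\qquad \sum_k\eta_k'\sim\mu',\qquad
(\eta_1,\dots,\eta_{d-1})\overset{\mathcal L}{=}(\eta'_1,\dots,\eta'_{d-1}).
$$

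*Proof.* We use the Harish-Chandra–Itzykson–Zuber formula. Let $V$ be Haar distributed on the $d\times d$ unitary matrices, and let $H=V\operatorname{diag}(b)V^*$. If $b,s\in\mathbb R^d$ each have distinct entries, then

$$
\mathbb E\exp\Big(\sum_ks_kH_{kk}\Big)
=\Big(\prod_{r=1}^{d-1}r!\Big)\frac{\det[e^{s_kb_l}]_{k,l}}{\mathsf V(s)\,\mathsf V(b)}, \tag{5}
$$

where $\mathsf V(b)=\prod_{k<l}(b_l-b_k)$.

*Step 1: $d+1$ points.* Fix $a_0<\dots<a_d$ in $[-A,A]$ and put

$$
c_m=\prod_{l\ne m}|a_m-a_l|^{-1}.
$$

Up to scale, the only signed measure on these points that annihilates all polynomials of degree less than $d$ is the divided difference, with masses $(-1)^mc_m$.

Let $H^{(m)}$ be the matrix $H$ whose eigenvalues are the $a_l$ with $l\ne m$. Their Vandermonde product is $c_m\mathsf V(a)$. By (5) and expansion of a determinant along its first row,

$$
\sum_{m=0}^d(-1)^mc_m\,\mathbb E\exp\Big(\sum_ks_kH^{(m)}_{kk}\Big)
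=\frac{\prod_{r<d}r!}{\mathsf V(s)\mathsf V(a)}
\det\begin{pmatrix}
1&\cdots&1\\
e^{s_1a_0}&\cdots&e^{s_1a_d}\\
\vdots&&\vdots\\
e^{s_da_0}&\cdots&e^{s_da_d}
\end{pmatrix}.
$$

When $s_d=0$, two rows coincide. By continuity, the left side vanishes for all $s$ with $s_d=0$, including those with repeated entries.

Define

$$
\eta^{(m)}_k=\frac1d\sum_{l=0}^da_l-H^{(m)}_{kk},\qquad k=1,\dots,d.
$$

This vector is exchangeable, because Haar measure is invariant under permutation matrices. It lies in $[-3A,3A]^d$. Taking the trace gives $\sum_k\eta_k^{(m)}=a_m$. A compactly supported signed measure is determined by its Laplace transform, so

$$
\sum_{m=0}^d(-1)^mc_m\operatorname{Law}\big(\eta_1^{(m)},\dots,\eta_{d-1}^{(m)}\big)=0. \tag{6}
$$

*Step 2: finite supports.* Suppose $\mu$ and $\mu'$ are finitely supported, and let $\nu=\mu-\mu'$. Say that a signed measure *conforms* to $\nu$ if each of its nonzero masses has the same sign as the mass of $\nu$ at that point. We claim that $\nu$ is a finite sum of conforming multiples of divided differences on $d+1$ points. This is the decomposition into elementary vectors of Rockafellar (1969), and we include the argument.

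Suppose $\nu\ne0$. Among the nonzero conforming measures that annihilate the polynomials of degree less than $d$, choose $\rho$ with the smallest support. Polynomial interpolation shows that this support has at least $d+1$ points.

If it had more, take a divided difference $\omega$ on $d+1$ of them. Move along $\rho-t\omega$, in a suitable direction, until a mass first becomes zero. The result is nonzero, conforms to $\nu$, and has smaller support. This is a contradiction, so $\rho$ is a multiple of a divided difference.

Subtract from $\nu$ the largest multiple of $\rho$ that leaves a conforming remainder. The support shrinks, and induction proves the claim.

Write $\nu=\sum_r\rho_r$ for this decomposition. Conformity gives

$$
\mu=(\mu\wedge\mu')+\sum_r\rho_r^+,\qquad
\mu'=(\mu\wedge\mu')+\sum_r\rho_r^-.
$$

We define the laws of $\eta$ and $\eta'$ as mixtures. To each atom $a$ of $\mu\wedge\mu'$, assign the vector $(a/d,\dots,a/d)$ in both mixtures. To the atom $a_m$ of $\rho_r^+$ or $\rho_r^-$, assign the vector $\eta^{(m)}$ built in Step 1 from the support of $\rho_r$. Both mixtures are exchangeable, and their sums have laws $\mu$ and $\mu'$. By (6), their first $d-1$ coordinates have the same law.

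*Step 3: general supports.* Partition $[-A,A]$ into $n$ intervals of equal length. By Carathéodory's theorem, the restriction of $\mu$ to each interval can be replaced by a finitely supported measure on its closure with the same mass and first $d-1$ moments. Do the same for $\mu'$.

This gives finitely supported laws $\mu_n\to\mu$ and $\mu_n'\to\mu'$ with matching moments. Apply Step 2 to each pair. The resulting laws are supported on a fixed compact cube, so they converge weakly along a subsequence. All the required properties pass to the limit. ∎

We now prove that (i) implies (ii). Take $w^1,\dots,w^d$ from Lemma 1 and $\eta$ from Lemma 3. Set $\lambda=0$ and, independently of $X$,

$$
\tau=\sum_{k=1}^d\eta_k,\qquad U_t=-\sum_{k=1}^d\eta_kw^k_t. \tag{7}
$$

Then $\tau\sim\mu$ and the errors are bounded. By Lemma 1(a),

$$
U_{t+1}=-\sum_k\eta_{\sigma^{-1}(k)}w^k_t.
$$

Shifting time therefore permutes the coordinates of $\eta$. This changes neither its law nor its sum, so Assumption 2 holds.

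For $x\in\mathcal X$, choose $k$ as in Lemma 1(b). Given $X=x$,

$$
Y_t=\tau w_t^k+U_t=\sum_{m\ne k}\eta_m(w_t^k-w_t^m).
$$

The outcomes depend on only $d-1$ coordinates of $\eta$. Replacing $\eta$ by $\eta'$ thus leaves their distribution unchanged, while the effect distribution becomes $\mu'$.

If the comparison group belongs to the design, its mean outcome is constant by Assumption 2. Otherwise, give it the same mean-zero distribution in both models. In either case Assumption 3 holds. ∎

### A.4 Proof of Theorem 3

Interpolate $g$ at $d$ points by a polynomial of degree less than $d$. By assumption, $g$ differs from this polynomial at some other point. Its divided difference on these $d+1$ points is therefore nonzero. Normalizing the positive and negative parts of the divided difference gives finitely supported laws $\mu_0$ and $\mu_0'$ with the same first $d-1$ moments and different integrals of $g$.

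Let $(\tau_0,U_0)$ and $(\tau_0',U_0')$ be the bounded pair constructed in Appendix A.3 for these laws. Independently of them, draw $\xi$ uniformly on $[-r,r]$ and $V$ uniformly on $[-1,1]^T$, with $\xi$ and $V$ independent. Let $Q$ and $Q'$ be the laws of

$$
(\tau_0+\xi,\,U_0+V)\qquad\text{and}\qquad(\tau_0'+\xi,\,U_0'+V).
$$

Both satisfy Assumption 2. They generate the same outcome distributions, since in each model we have added the independent vector $\xi x+V$. They have bounded densities with compact support. For small $r$, their means of $g(\tau)$ still differ, because $g$ is continuous.

Let $P$ be the given law of $(\tau,U)$. Its density is bounded away from zero on the supports of $Q$ and $Q'$. For small $\varepsilon>0$,

$$
P'=P+\varepsilon(Q'-Q)
$$

is therefore a probability law with a strictly positive density. Assumption 2 and the outcome distributions are linear in the law of $(\tau,U)$. Hence $P'$ satisfies Assumption 2 and, with the same $\lambda$ and comparison group, is observationally equivalent to $P$. Its mean of $g(\tau)$ differs from that under $P$. ∎

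### A.5 Proofs of the corollaries

*Corollary 1.* By Theorem 1, $\mu-\mu'$ annihilates the polynomials of degree less than $d$. This gives the upper bound $2e_d(g)$.

For the reverse inequality we use the usual duality between moment matching and polynomial approximation. If $e_d(g)>0$, the Hahn–Banach and Riesz theorems give a signed measure $\rho$ of total variation one that annihilates these polynomials and satisfies $\int g\,d\rho=e_d(g)$. It has total mass zero, so $2\rho^+$ and $2\rho^-$ are probability laws with matching moments. Theorem 2 makes them observationally equivalent, and the bound is attained.

The Favard–Akhiezer–Krein theorem states that a $2\pi$-periodic function with Lipschitz constant $K$ is uniformly within $\pi K/(2d)$ of a trigonometric polynomial of degree less than $d$ (DeVore and Lorentz 1993, Chapter 7). Apply it to $g(A\cos\vartheta)$ and take the even part of the approximation. We obtain $e_d(g)\le\pi A/(2d)$ for every 1-Lipschitz $g$. Kantorovich duality then gives $W_1(\mu,\mu')\le\pi A/d$.

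For the lower bound, draw $\eta$ uniformly from the vectors in $\{-A/d,A/d\}^d$ with an even number of positive entries. Draw $\eta'$ uniformly from those with an odd number. Both are exchangeable, and any $d-1$ coordinates are independent and uniform. Construction (7) therefore gives equivalent models. The supports of the two effect distributions are at distance $2A/d$, so $W_1\ge2A/d$. If the treatment is binary, so are the $w^k_t$, and $|U_t|\le A$. ∎

*Corollary 2.* Let $\mu$ be supported on distinct points $a_1,\dots,a_r$, with $r\le m$. By Theorem 1, any equivalent $\mu'$ has the same first $2m$ moments. Hence

$$
\int\prod_{k=1}^r(t-a_k)^2\,d\mu'(t)=0,
$$

so $\mu'$ is supported on the same points. Integrating their Lagrange polynomials shows that the masses also agree. ∎

### A.6 Proofs of Theorems 4 and 5

*Theorem 4.* The vector $m_0$ differs from $\lambda$ by a constant, so Theorem 1 gives $\theta_j=\mathbb E[h_j(Y_i-m_0)\mid G_i=1]$. Since $h_j$ is a polynomial, $\hat\theta_j$ is a polynomial in $\bar Y_0$ and the cohort's sample moments of order at most $j$. These sample moments obey the central limit theorem.

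Apply the delta method. Variation in the cohort's sample moments gives the first term of $\psi_{i,j}$. The derivative with respect to $\bar Y_0$ is $-b_j$, which gives the second. ∎

*Theorem 5.* In the exposed cohort, Assumption 4(i)–(iii) gives

$$
\begin{aligned}
Y_t&=Y_t(D_t^\infty)+(D_t^e-D_t^\infty)\{Y_t(1)-Y_t(0)\}\\
&=\lambda_t+(C\tau)\mathbf 1\{t\ge e\}+U_t.
\end{aligned}
$$

This is model (1), with effect $C\tau$ and $d=T$. Since $C$ is binary, Theorem 1 shows that the numerator equals

$$
\mathbb E[(C\tau)^j]=\mathbb P(C=1)\,\mathbb E[\tau^j\mid C=1].
$$

By parts (i) and (ii), $D_e-D_{e-1}=C+D_e^\infty-D_{e-1}^\infty$ in the cohort. By part (iv), the denominator equals $\mathbb P(C=1)$. Division gives the formula.

Finally, the case $C\equiv1$ and $D_t^\infty\equiv0$ is the adoption design of Section 2. There, Theorem 2 shows that the moment of order $T$ is not identified. ∎
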